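\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ipg}[thm]{}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tQ}{\widetilde{\mathcal Q}}\newcommand{\tR}{\widetilde{\mathcal R}}
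\newcommand{\sD}{\mathscr D}
\newcommand{\Rep}{\mathscr D\text{-}\mathsf{Rep}}
\newcommand{\Mon}{\mathsf{Mon}}\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\fre}{\mathsf{fre}}\newcommand{\eva}{\mathsf{eva}}
\newcommand{\cofre}{\mathsf{cofre}}\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\Ch}{\mathsf{Ch}}\newcommand{\Der}{\mathsf D}
\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator*{\colim}{colim}

\title[Abelian model structures without cofibrant generation]{Representations over diagrams of abelian categories: model structures without cofibrant generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di, Li, Liang and Yu proved that a compatible family of cofibrantly generated abelian model structures on an exact diagram of Grothendieck categories induces an abelian model structure on the category of representations. We show that whether cofibrant generation can be omitted is independent of ZFC, relative to large cardinals. It can be omitted under weak Vop\v{e}nka's principle, which we prove to imply that every cotorsion pair of modules over every ring is complete. It cannot be omitted in a generic extension obtained from a strongly compact cardinal, even for hereditary structures and the quiver with one loop. In ZFC, we replace it by a condition on cores that all projective and all injective model structures satisfy, weaken exactness to a condition that is also necessary, and describe the cofibrant objects.
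\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\noindent
Let $\cI$ be a skeletal small category, and let $\sD$ be an $\cI$-diagram of Grothendieck categories with enough projectives whose functors $\sD_\alpha$ are right exact and preserve coproducts. The representations over $\sD$ form a Grothendieck category $\Rep$ with enough projectives \cite[Theorem 2.8]{DLLY1}. Suppose that each $\sD_i$ carries an abelian model structure, given by a Hovey triple $(\cQ_i,\cW_i,\cR_i)$ of cofibrant, trivial and fibrant objects \cite{Ho02}. Put $\tQ_i=\cQ_i\cap\cW_i$ and $\tR_i=\cW_i\cap\cR_i$. The only abelian model structure on $\Rep$ whose trivial and fibrant objects can be detected componentwise is the one given by
\[
\mathfrak T=\big({}^\perp(\Rep_{\tR}),\ \Rep_{\cW},\ \Rep_{\cR}\big),
\]
where a subscript restricts the components of a representation. The problem is to decide when $\mathfrak T$ is a Hovey triple.

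Di, Li, Liang and Yu \cite[Theorems 3.9 and 4.12]{DLLY2} proved that it is one under the following hypotheses: $\sD$ is exact, the families $\cQ$ and $\tQ$ are compatible with respect to $\sD$, and either all the given triples are cofibrantly generated or $\cI$ is a left rooted quiver. Other lifting theorems avoid cofibrant generation by restricting the index category. This is the case for the work of H\"uttemann and R\"ondigs \cite{HR} on direct categories, and for that of Dalezios and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{DS} and Di, Li and Liang \cite{DLL} on linear Reedy categories. For a ring homomorphism, Positselski \cite{Pos} lifts a hereditary complete cotorsion pair without a generating set, under assumptions such as closure of its right-hand class under countable direct sums. The common generalization one would like is the following.

\medskip
\noindent$(\ast)$\quad\emph{For every $\cI$, every exact $\cI$-diagram $\sD$, and every family of Hovey triples with $\cQ$ and $\tQ$ compatible, $\mathfrak T$ is a Hovey triple.}
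\medskip

We show that $(\ast)$ is independent of ZFC, relative to large cardinals, and prove a large part of it in ZFC. Call $\sD$ \emph{$\cQ$-exact} if each $\sD_\alpha\colon\sD_i\to\sD_j$ sends monomorphisms with cokernel in $\cQ_i$ to monomorphisms. Call $\cQ_i\cap\cW_i\cap\cR_i$ the \emph{core} of the $i$th triple. In Definition \ref{def:closed} we introduce \emph{$\lambda$-closed} cores. A core is $\lambda$-closed for all large regular $\lambda$ if it is closed under coproducts, or if it is the core of some cofibrantly generated triple. This covers every projective and every injective model structure. Our first result combines Theorems \ref{thm:core} and \ref{thm:direct}.

\begin{intthm}\label{A}
Suppose that $\cQ$ and $\tQ$ are compatible with respect to $\sD$, and that one of the following holds:
\begin{enumerate}
\item[(a)] for some infinite regular cardinal $\lambda$, all the cores are $\lambda$-closed;
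\item[(b)] $\cI$ is a direct category.
\end{enumerate}
Then $\mathfrak T$ is a Hovey triple if and only if $\sD$ is $\cQ$-exact. In that case its cofibrant objects are the direct summands of representations filtered by the free representations $\fre_i(Q)$ with $Q\in\cQ_i$. In case \textup{(b)} they form the monomorphism category $\Phi(\cQ)$.
\end{intthm}

Whenever $\mathfrak T$ is a Hovey triple, it is hereditary, or cofibrantly generated, if all the given triples are. So Theorem \ref{A} contains both theorems of \cite{DLLY2} quoted above. Case (b) also answers the question in \cite[Remark 4.10]{DLLY2} of when the model structure of H\"uttemann and R\"ondigs is abelian.

To remove (a) and (b) altogether we consider Salce's problem \cite{Sal}, which asks whether every cotorsion pair is complete. Eklof and Shelah \cite{ES} showed that a negative answer is consistent for abelian groups. Cox \cite{Cox} showed that a positive answer for hereditary rings is consistent relative to Vop\v{e}nka's principle, and asked whether ZFC provides an incomplete cotorsion pair over some other ring. The next result, proved as Theorems \ref{thm:salce} and \ref{thm:wvp}, shows that it does not, provided that weak Vop\v{e}nka's principle is consistent.

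\begin{intthm}\label{B}
Assume weak Vop\v{e}nka's principle.
\begin{enumerate}
\item[(1)] Every cotorsion pair in a Grothendieck category with enough projectives is complete.
\item[(2)] If $\tQ$ is compatible with respect to $\sD$, then $\mathfrak T$ is a Hovey triple if and only if $\sD$ is $\cQ$-exact. In particular, $(\ast)$ holds.
\end{enumerate}
\end{intthm}

In the opposite direction we prove the following; see Theorem \ref{thm:counter}.

\begin{intthm}\label{C}
If the existence of a strongly compact cardinal is consistent with ZFC, then so is the following statement. For every quiver $\cI$ that is not left rooted, there are an exact $\cI$-diagram and a family of hereditary Hovey triples, with $\cQ$ and $\tQ$ compatible, for which $\mathfrak T$ is not a Hovey triple.
\end{intthm}

A supercompact cardinal is strongly compact, and its existence implies the consistency of weak Vop\v{e}nka's principle \cite{Wil}. Hence, if a supercompact cardinal is consistent, then $(\ast)$ is independent of ZFC, and so is its restriction to hereditary triples. Moreover, the left rooted quivers are then exactly the quivers that can be treated in ZFC without further hypotheses. The diagrams in Theorem \ref{C} involve a functor other than the identity. We do not know whether $(\ast)$ can fail for a single Hovey triple and a trivial diagram, nor whether large cardinals are needed for either half of the independence result.

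\section{Cotorsion pairs and Hovey triples}
\noindent
In this section $\cA$ is a Grothendieck category with enough projectives. We collect the standard facts that will be used later.

\begin{ipg}
Orthogonal classes are taken with respect to $\Ext^1$. A \emph{cotorsion pair} is a pair $(\cC,\cF)$ with $\cC={}^\perp\cF$ and $\cF=\cC^\perp$, and its \emph{core} is $\cC\cap\cF$. We write $\Mon(\cC)$ for the monomorphisms with cokernel in $\cC$, and $\Epi(\cF)$ for the epimorphisms with kernel in $\cF$. The pair is \emph{complete} if every object $M$ admits morphisms $C\to M$ in $\Epi(\cF)$ and $M\to F$ in $\Mon(\cC)$ with $C\in\cC$ and $F\in\cF$. A complete pair is \emph{hereditary} if $\cC$ is closed under kernels of epimorphisms or, equivalently, $\cF$ is closed under cokernels of monomorphisms \cite{Bec}.

A \emph{Hovey triple} $(\cQ,\cW,\cR)$ consists of a thick class $\cW$ and classes $\cQ,\cR$ such that $(\cQ,\cW\cap\cR)$ and $(\cQ\cap\cW,\cR)$ are complete cotorsion pairs. These two pairs have the same core. The triple is hereditary if both pairs are. In the associated model structure, the fibrations are $\Epi(\cR)$ and the trivial fibrations are $\Epi(\cW\cap\cR)$ \cite{Ho02}.
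\end{ipg}

\begin{ipg}\label{lifting}
Let ${}^\Box\mathsf S$ and $\mathsf S^\Box$ denote the classes of morphisms with the left, respectively right, lifting property against $\mathsf S$. For any class $\cF$, an object $C$ lies in ${}^\perp\cF$ if and only if $0\to C$ lies in ${}^\Box\Epi(\cF)$. For any cotorsion pair, complete or not,
\[
\Mon(\cC)^\Box=\Epi(\cF)\qquad\text{and}\qquad{}^\Box\Epi(\cF)=\Mon(\cC).
\]
The inclusions $\supseteq$ are standard; see \cite[Section 2]{DS}. If $p\in\Mon(\cC)^\Box$, then $p$ is epic because $\cC$ contains the projectives. Its pullback $\ker p\to0$ also lies in $\Mon(\cC)^\Box$, so $\ker p\in\cF$. The remaining inclusion is dual.

It follows that $\Epi(\cF)$ is closed under composition, fibre products over a fixed base, and limits of continuous well-ordered towers. It also follows that $\cC$ contains every object \emph{filtered} by $\cC$, that is, every union of a continuous well-ordered chain starting at $0$ with successive quotients in $\cC$. This is Eklof's lemma.
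\end{ipg}

\begin{ipg}\label{salce}
By Salce's lemma \cite{Sal}, one of the two conditions in the definition of completeness implies the other. Its proof gives the following more precise statement; see \cite[Section 1]{Pos}. Let $\cL\subseteq\cC$ be closed under extensions. Suppose that every object is a quotient of an object of $\cL$, and embeds in an object of $\cF$ with cokernel in $\cL$. Then $(\cC,\cF)$ is complete, and $\cC$ consists of the direct summands of objects of $\cL$.
\end{ipg}

\section{Cotorsion pairs in the category of representations}
\noindent
In this section we reduce the problem to the completeness of two cotorsion pairs, and describe a construction of approximations.

\begin{ipg}
We keep the assumptions on $\sD$ made in the Introduction. Thus $\sD$ is a pseudo-functor on $\cI$. A representation $M$ consists of objects $M_i\in\sD_i$ and morphisms $M_\alpha\colon\sD_\alpha(M_i)\to M_j$, for $\alpha\colon i\to j$, compatible with composition and identities. Kernels and colimits in $\Rep$ are computed componentwise. By \cite{DLLY1}, the evaluation functor $\eva^i\colon\Rep\to\sD_i$ has a left adjoint $\fre_i$ with
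\[
\fre_i(X)_j=\coprod_{\alpha\colon i\to j}\sD_\alpha(X),
\]
and the unit $X\to\fre_i(X)_i$ is the inclusion of the summand indexed by the identity. Since $\eva^i$ preserves colimits, it also has a right adjoint $\cofre_i$.

For a family $\cS=\{\cS_i\}$ of classes $\cS_i\subseteq\sD_i$, let $\Rep_{\cS}$ consist of the representations $M$ with $M_i\in\cS_i$ for all $i$. The family is \emph{compatible} if $\sD_\alpha(\cS_i)\subseteq\cS_j$ for all $\alpha\colon i\to j$. We call $\sD$ \emph{$\cS$-exact} if each $\sD_\alpha$ sends $\Mon(\cS_i)$ to monomorphisms. Equivalently, the first left derived functor of $\sD_\alpha$ vanishes on $\cS_i$.
\end{ipg}

\begin{nota}
In Sections 2--5, $(\cC_i,\cF_i)$ is a complete cotorsion pair and $(\cQ_i,\cW_i,\cR_i)$ is a Hovey triple in $\sD_i$, for each $i\in\Ob(\cI)$. The symbols $\tQ$, $\tR$ and $\mathfrak T$ are as in the Introduction. We write $\cL(\cC)$ for the class of representations filtered by the objects $\fre_i(C)$ with $i\in\Ob(\cI)$ and $C\in\cC_i$.
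\end{nota}

\begin{lem}\label{lem:pair}
The following statements hold.
\begin{enumerate}
\item[(a)] $\cL(\cC)\subseteq{}^\perp(\Rep_{\cF})$.
\item[(b)] $({}^\perp(\Rep_{\cF}),\Rep_{\cF})$ is a cotorsion pair if and only if $\sD$ is $\cC$-exact.
\item[(c)] If $\sD$ is $\cC$-exact and $\cC$ is compatible, then ${}^\perp(\Rep_{\cF})\subseteq\Rep_{\cC}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). A morphism lies in $\Epi(\Rep_{\cF})$ exactly when its components lie in the classes $\Epi(\cF_i)$. So the claim follows from adjunction and \ref{lifting}.

(b). Suppose that $\sD$ is $\cC$-exact, and let $X\in({}^\perp(\Rep_{\cF}))^\perp$. For $u\in\Mon(\cC_i)$, the morphism $\fre_i(u)$ is monic with cokernel in ${}^\perp(\Rep_{\cF})$. Hence $\Hom(u,X_i)\cong\Hom(\fre_i(u),X)$ is surjective. This gives $X_i\in\cF_i$, so we have a cotorsion pair.

Conversely, suppose that we have a cotorsion pair, and let $u\colon X\to Y$ be in $\Mon(\cC_i)$. Embed $\fre_i(X)$ in an injective representation $J$. Then $J\in\Rep_{\cF}$, so the adjoint morphism $X\to J_i$ extends along $u$. The embedding therefore factors through $\fre_i(u)$. Thus $\fre_i(u)$ is monic, and so is each $\sD_\alpha(u)$.

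(c). The functor $\eva^i\fre_h=\coprod_{\alpha\colon h\to i}\sD_\alpha$ sends $\Mon(\cC_h)$ into $\Mon(\cC_i)$. By \ref{lifting}, its right adjoint $\eva^h\cofre_i$ sends $\Epi(\cF_i)$ into $\Epi(\cF_h)$. Hence $\cofre_i$ sends $\Epi(\cF_i)$ into $\Epi(\Rep_{\cF})$. For $M\in{}^\perp(\Rep_{\cF})$, adjunction now shows that $0\to M_i$ lies in ${}^\Box\Epi(\cF_i)$. So $M_i\in\cC_i$.
\end{proof}

\begin{prp}\label{prp:reduction}
Suppose that $\tQ$ is compatible. Then $\mathfrak T$ is a Hovey triple if and only if $\sD$ is $\cQ$-exact and the cotorsion pairs
\[
({}^\perp(\Rep_{\tR}),\Rep_{\tR})\qquad\text{and}\qquad({}^\perp(\Rep_{\cR}),\Rep_{\cR})
\]
are complete. In that case $\mathfrak T$ is hereditary, or cofibrantly generated, if all the given triples are.
\end{prp}

\begin{proof}
Necessity follows from Lemma \ref{lem:pair}(b). For sufficiency, note that $\Rep_{\cW}$ is thick and $\Rep_{\cW}\cap\Rep_{\cR}=\Rep_{\tR}$. It remains to prove that
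\[
{}^\perp(\Rep_{\cR})={}^\perp(\Rep_{\tR})\cap\Rep_{\cW}.
\]
The inclusion $\subseteq$ follows from Lemma \ref{lem:pair}(c), applied to the pairs $(\tQ_i,\cR_i)$. Let $M$ belong to the right-hand side, and take an exact sequence $0\to F\to C\to M\to0$ with $F\in\Rep_{\cR}$ and $C\in{}^\perp(\Rep_{\cR})$. Both $C$ and $M$ lie in $\Rep_{\cW}$, so $F\in\Rep_{\tR}$ and the sequence splits. Hence $M\in{}^\perp(\Rep_{\cR})$.

Closure under cokernels of monomorphisms is checked componentwise, which gives the assertion on hereditary triples. By adjunction, the images under the functors $\fre_i$ of generating (trivial) cofibrations are generating (trivial) cofibrations.
\end{proof}

The next construction is the diagram version of the one used by Positselski \cite{Pos}.

\begin{ipg}\label{step}
Suppose that $\sD$ is $\cC$-exact. Given $M\in\Rep$ and $J\subseteq\Ob(\cI)$, choose for each $i\in J$ an exact sequence
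\[
0\to M_i\to F_i\to C_i\to0\qquad\text{with }F_i\in\cF_i\text{ and }C_i\in\cC_i.
\]
Push out the monomorphism $\coprod_{i\in J}\fre_i(M_i)\to\coprod_{i\in J}\fre_i(F_i)$ along the morphism $\coprod_{i\in J}\fre_i(M_i)\to M$ given by the counits. This produces an exact sequence
\[
0\to M\to M^+\to\coprod_{i\in J}\fre_i(C_i)\to0.
\]
Given subsets $J_\xi$ of $\Ob(\cI)$, define $M^0=M$, define $M^{\xi+1}=(M^\xi)^+$ using $J_\xi$, and take unions at limit ordinals. Then $M^\xi/M\in\cL(\cC)$ for all $\xi$.

Every representation is a quotient of some $\coprod_i\fre_i(P_i)$ with $P_i$ projective. So \ref{salce} yields the following criterion. \emph{If for each $M$ we can arrange that some $M^\xi$ lies in $\Rep_{\cF}$, then $({}^\perp(\Rep_{\cF}),\Rep_{\cF})$ is complete, and its left-hand class consists of the direct summands of objects of $\cL(\cC)$.}
\end{ipg}

\section{Abelian model structures with closed cores}
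\noindent
In this section $\cI$ is arbitrary. We show that only the cores can prevent the construction in \ref{step} from terminating.

\begin{dfn}\label{def:closed}
Let $\lambda$ be an infinite regular cardinal. A class $\cK$ in a Grothendieck category is \emph{$\lambda$-closed} if $X_\lambda\in\cK$ for every continuous chain $0=X_0\subseteq X_1\subseteq\dots\subseteq X_\lambda$ with the following property: for all $\xi<\lambda$, the object $X_{\xi+1}$ lies in $\cK$, and every morphism from $X_\xi$ to an object of $\cK$ extends to $X_{\xi+1}$.
\end{dfn}

\begin{lem}\label{lem:closed}
The core $\cK$ of a complete cotorsion pair $(\cC,\cF)$ is $\lambda$-closed for all sufficiently large regular $\lambda$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\cK$ is closed under coproducts;
\item[(b)] $\cF$ is the class of objects injective with respect to some set of morphisms.
\end{enumerate}
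Case \textup{(b)} includes the core of any cofibrantly generated Hovey triple, and the class of injective objects.
\end{lem}

\begin{proof}
Take a chain as in Definition \ref{def:closed}.

(a). If $X_\xi\in\cK$, then $X_\xi\subseteq X_{\xi+1}$ splits, with complement in $\cK$. By induction, each $X_\xi$ with $\xi\le\lambda$ is a coproduct of such complements.

(b). For large $\lambda$, the domains of the given morphisms are $\lambda$-presentable. Then $\cF$ is closed under $\lambda$-directed colimits, so $X_\lambda\in\cF$. Suppose that $X_\xi\in\cC$ for some $\xi<\lambda$. Then $X_\xi$ embeds in an object of $\cK$ with cokernel in $\cC$, and every morphism from $X_\xi$ to an object of $\cF$ factors through this embedding. Every such morphism therefore extends to $X_{\xi+1}$. Since $X_{\xi+1}\in\cC$, the long exact sequence gives $X_{\xi+1}/X_\xi\in\cC$. By induction and Eklof's lemma, $X_\lambda\in\cC$.

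For the last assertion, use the generating cofibrations and Baer's criterion, respectively.
\end{proof}

\begin{prp}\label{prp:core}
Suppose that $\sD$ is $\cC$-exact, that $\cC$ is compatible, and that each $\cC_i\cap\cF_i$ is $\lambda$-closed. Perform the construction in \ref{step} with $J_\xi=\Ob(\cI)$ for all $\xi$. Then $M^\lambda\in\Rep_{\cF}$.
\end{prp}

\begin{proof}
Fix $j\in\Ob(\cI)$. In a single step, the units of adjunction give a morphism from the sequence $0\to M_j\to F_j\to C_j\to0$ to the sequence
\[
0\to M_j\to M_j^+\to\coprod_{\alpha\colon i\to j}\sD_\alpha(C_i)\to0,
\]
where $\alpha$ runs over all morphisms with target $j$. It is the identity on $M_j$, and on $C_j$ it is the inclusion of the summand indexed by the identity. The other summands lie in $\cC_j$ by compatibility. By the snake lemma, $F_j\to M_j^+$ lies in $\Mon(\cC_j)$.

Write $F^\xi_j$ for the object chosen at stage $\xi$. We have obtained a continuous chain
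\[
M_j^0\subseteq F_j^0\subseteq M_j^1\subseteq F_j^1\subseteq\dots\subseteq M_j^\xi\subseteq F_j^\xi\subseteq\cdots
\]
with union $M_j^\lambda$ and successive quotients in $\cC_j$. Put $X_0=0$ and $X_\xi=(\bigcup_{\eta<\xi}F_j^\eta)/F_j^0$ for $0<\xi\le\lambda$. Each $X_{\xi+1}/X_\xi$ lies in $\cC_j$. Hence morphisms from $X_\xi$ to objects of $\cF_j$ extend to $X_{\xi+1}$, and $X_{\xi+1}=F_j^\xi/F_j^0$ lies in $\cC_j$ by Eklof's lemma.

As $F_j^0\in\cF_j$, the inclusion $F_j^0\subseteq F_j^\xi$ splits. So $X_{\xi+1}$ also lies in $\cF_j$. Since the core is $\lambda$-closed, it contains $X_\lambda=M_j^\lambda/F_j^0$. Thus $M_j^\lambda$ is an extension of two objects of $\cF_j$.
\end{proof}

\begin{thm}\label{thm:core}
Suppose that $\cQ$ and $\tQ$ are compatible and that all the cores are $\lambda$-closed. Then $\mathfrak T$ is a Hovey triple if and only if $\sD$ is $\cQ$-exact. In that case the cofibrant objects are the direct summands of objects of $\cL(\cQ)$, and the trivially cofibrant objects are the direct summands of objects of $\cL(\tQ)$.
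\end{thm}

\begin{proof}
Apply Proposition \ref{prp:core} and the criterion in \ref{step} to the families $(\cQ_i,\tR_i)$ and $(\tQ_i,\cR_i)$, which have the same cores. Then use Proposition \ref{prp:reduction}.
\end{proof}

A triple of the form $(\cQ,\cW,\cA)$ is called projective, and its core consists of the projective objects. A triple of the form $(\cA,\cW,\cR)$ is called injective, and its core consists of the injective objects. Lemma \ref{lem:closed} therefore gives the following.

\begin{cor}
Let $\cA$ be a Grothendieck category with enough projectives. For every small category $\cI$, each projective or injective Hovey triple in $\cA$ induces a Hovey triple in $\mathrm{Fun}(\cI,\cA)$ with componentwise trivial and fibrant objects.
\end{cor}

\begin{exa}
Closed cores can occur without cofibrant generation. Let $(\mathcal T,\mathcal Y)$ be the torsion pair of abelian groups with $\mathcal T=\{A\mid\Hom(A,\bZ)=0\}$. Let $\cC$ consist of the complexes of free groups with $H^n=0$ for $n>0$ and $H^0\in\mathcal T$. Let $\cF$ consist of the complexes with $H^n=0$ for $n\le0$ and $H^1\in\mathcal Y$. The truncation triangles of the t-structure associated with $(\mathcal T,\mathcal Y)$ show that $(\cC,\cF)$ is a complete cotorsion pair in $\Ch(\bZ)$. Its core consists of the projective objects, so Theorem \ref{thm:core} applies to $(\cC,\Ch(\bZ),\cF)$.

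Suppose that there is no measurable cardinal. For each infinite regular $\lambda$, the nonzero group $\colim_{\xi<\lambda}\bZ^{\lambda\setminus\xi}$ lies in $\mathcal T$ by {\L}o\'s's theorem \cite[Chapter III]{EM}. So $\cF$ is not closed under $\lambda$-directed colimits for any $\lambda$, and the triple is not cofibrantly generated.
\end{exa}

\section{Abelian model structures over direct categories}
\noindent
In this section $\cI$ is direct: there is an ordinal $\zeta$ and a function $d\colon\Ob(\cI)\to\zeta$ that is strictly increased by every non-identity morphism. No condition on the cores is needed. The arguments follow the usual induction on degrees; compare \cite{HR,DS,DLL}.

\begin{ipg}
The latching object of $M$ at $i$ is $\mathsf L_i(M)=\colim_{\alpha\colon h\to i,\ h\ne i}\sD_\alpha(M_h)$. It comes with a natural morphism $\varphi_i^M\colon\mathsf L_i(M)\to M_i$. As in \cite{DLLY2}, put
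\[
\Phi(\cC)=\{M\in\Rep\mid\varphi^M_i\in\Mon(\cC_i)\text{ for all }i\in\Ob(\cI)\}.
\]
\end{ipg}

\begin{lem}\label{lem:phi}
There is an equality ${}^\perp(\Rep_{\cF})=\Phi(\cC)$.
\end{lem}

\begin{proof}
Let $M\in\Phi(\cC)$, and let $p\colon N\to M$ be in $\Epi(\Rep_{\cF})$. We construct a section by induction on degrees. A section in degrees below $d(i)$ induces a morphism $\mathsf L_i(M)\to\mathsf L_i(N)\to N_i$ over $M_i$. By \ref{lifting}, this morphism extends along $\varphi_i^M$ to a section of $p_i$. Hence $M\in{}^\perp(\Rep_{\cF})$.

Conversely, let $M\in{}^\perp(\Rep_{\cF})$. Consider a lifting problem for $\varphi_i^M$ against a morphism $Y\to Z$ in $\Epi(\cF_i)$. It gives a factorization
\[
\mathsf L_i(M)\xrightarrow{\ u\ }Y\times_ZM_i\xrightarrow{\ v\ }M_i
\]
of $\varphi_i^M$ with $v\in\Epi(\cF_i)$. Define a representation $N$ by replacing $M_i$ with $Y\times_ZM_i$. The structural morphisms ending at $i$ are given by $u$, and the one along a non-identity morphism $\beta$ starting at $i$ is $M_\beta\circ\sD_\beta(v)$. Then $v$ and the identities define a morphism $N\to M$ in $\Epi(\Rep_{\cF})$, which has a section $\sigma$. We have $\sigma_i\varphi_i^M=u$, so the $Y$-component of $\sigma_i$ solves the lifting problem. By \ref{lifting}, $\varphi_i^M\in\Mon(\cC_i)$.
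\end{proof}

\begin{thm}\label{thm:direct}
Suppose that $\cI$ is direct and $\tQ$ is compatible. Then
\[
\mathfrak T=(\Phi(\cQ),\Rep_{\cW},\Rep_{\cR}),
\]
and this is a Hovey triple if and only if $\sD$ is $\cQ$-exact. In that case $\Phi(\cQ)$ consists of the direct summands of objects of $\cL(\cQ)$.
\end{thm}

\begin{proof}
The equality is Lemma \ref{lem:phi}. Let $(\cC_i,\cF_i)$ be either of the two families of cotorsion pairs, and suppose that $\sD$ is $\cQ$-exact. Perform the construction in \ref{step} with $J_\xi=\{i\mid d(i)=\xi\}$. We have $\fre_i(X)_i\cong X$, and $\fre_i(X)_j=0$ if $j\ne i$ and $d(j)\le d(i)$. So step $\xi$ replaces each component of degree $\xi$ by an object of the corresponding class $\cF_i$, and leaves the lower degrees unchanged. Hence $M^\zeta\in\Rep_{\cF}$. Now apply \ref{step} and Proposition \ref{prp:reduction}.
\end{proof}

\begin{rmk}
The model structure of \cite[Theorem 3.2.13]{HR} has componentwise fibrations and trivial fibrations, and these two classes determine a model structure. So, for $\cQ$ and $\tQ$ compatible and $\sD$ exact, that structure is abelian for every direct category, and not only for left rooted quivers.
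\end{rmk}

\section{Completeness under weak Vop\v{e}nka's principle}
\noindent
In this section we prove Theorem \ref{B}. Classes are understood in G\"odel--Bernays set theory with choice for sets, or as definable classes in ZFC.

\begin{ipg}\label{woodin}
Weak Vop\v{e}nka's principle says that the opposite of the ordered class of ordinals has no full embedding in the category of graphs. Wilson \cite{Wil} proved that it is equivalent to the following statement, which is the form we use. For every class $A$ there is a cardinal $\kappa$ such that, for every ordinal $\beta$, there is an elementary embedding $j\colon V\to N$ into a transitive class with critical point $\kappa$ and with
\[
j(\kappa)>\beta,\qquad V_\beta\subseteq N,\qquad j(A)\cap V_\beta=A\cap V_\beta .
\]
Here $j(A)=\bigcup_\xi j(A\cap V_\xi)$.
\end{ipg}

The morphism in the next proof is the one Wilson uses to derive the semi-weak Vop\v{e}nka's principle from \ref{woodin}. The additional observation is that, for a continuous tower, it is a section.

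\begin{lem}\label{lem:tower}
Assume weak Vop\v{e}nka's principle. Let $(K_\xi,\ \pi_{\xi,\eta}\colon K_\xi\to K_\eta)$ be an inverse system of modules over a ring $\Lambda$, indexed by all ordinals, such that $K_\xi=\varprojlim_{\eta<\xi}K_\eta$ for limit $\xi$. Then $\pi_{\kappa+1,\kappa}$ is a split epimorphism for some $\kappa$.
\end{lem}

\begin{proof}
Let $A$ be the graph of the class function $\xi\mapsto a_\xi=(\Lambda,K_\xi,(\pi_{\xi,\eta})_{\eta\le\xi})$. Take $\kappa$ as in \ref{woodin}. Choose $\beta$ with $(\xi,a_\xi)\in V_\beta$ for all $\xi\le\kappa+1$, and a corresponding embedding $j$. The image under $j$ of the system restricted to $\xi\le\kappa$ is an inverse system $(K'_\xi,\pi'_{\xi,\eta})_{\xi\le j(\kappa)}$. It agrees with the given system for $\xi\le\kappa+1$, and $K'_{j(\kappa)}=j(K_\kappa)$.

For $\xi<\kappa$ we have $j(a_\xi)=a_\xi\in V_{j(\kappa)}$, and so $a_\xi\in V_\kappa$ by elementarity. Thus $j$ fixes every element of $\Lambda$, and every element of $K_\xi$ for $\xi<\kappa$. Define a $\Lambda$-linear map
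\[
s\colon K_\kappa\to K_{\kappa+1},\qquad s(x)=\pi'_{j(\kappa),\kappa+1}(j(x)).
\]
For $\xi<\kappa$,
\[
\pi_{\kappa+1,\xi}(s(x))=\pi'_{j(\kappa),\xi}(j(x))=j(\pi_{\kappa,\xi}(x))=\pi_{\kappa,\xi}(x).
\]
Since $K_\kappa=\varprojlim_{\xi<\kappa}K_\xi$, it follows that $\pi_{\kappa+1,\kappa}(s(x))=x$.
\end{proof}

\begin{thm}\label{thm:salce}
Assume weak Vop\v{e}nka's principle. Then every cotorsion pair $(\cC,\cF)$ in a Grothendieck category $\cA$ with enough projectives is complete.
\end{thm}

\begin{proof}
By the Gabriel--Popescu theorem, we may regard $\cA$ as a full subcategory of a module category, closed under limits and isomorphisms. Suppose that the pair is not complete. By \ref{salce}, there is an object $M$ admitting no morphism $C\to M$ in $\Epi(\cF)$ with $C\in\cC$.

We construct a continuous tower with $K_0=M$ and with every $K_\xi\to M$ in $\Epi(\cF)$. At limit ordinals we take inverse limits, which is allowed by \ref{lifting}. Given $K_\xi$, the choice of $M$ implies that $K_\xi\notin\cC$. So there are non-split morphisms $L\to K_\xi$ in $\Epi(\cF)$. Those of least set-theoretic rank form a set. Let $K_{\xi+1}\to K_\xi$ be their fibre product over $K_\xi$. It lies in $\Epi(\cF)$ by \ref{lifting}, and it is not split because it factors through a non-split epimorphism.

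Thus no step of the tower splits, contrary to Lemma \ref{lem:tower}.
\end{proof}

\begin{thm}\label{thm:wvp}
Assume weak Vop\v{e}nka's principle, and suppose that $\tQ$ is compatible. Then $\mathfrak T$ is a Hovey triple if and only if $\sD$ is $\cQ$-exact.
\end{thm}

\begin{proof}
If $\sD$ is $\cQ$-exact, then the two pairs in Proposition \ref{prp:reduction} are cotorsion pairs by Lemma \ref{lem:pair}(b). They are complete by Theorem \ref{thm:salce}. The converse is part of Proposition \ref{prp:reduction}.
\end{proof}

\section{Vanishing of derived limits in a generic extension}
\noindent
The counterexample needs an object $E$ such that $\Ext^n(E^\kappa,E)=0$ for all $n\ge1$ and all $\kappa$, while $\Hom(E^\kappa,E)$ is small. A strongly compact cardinal gives vanishing of this kind, because it makes small modules relatively pure-injective; see \cite{CS}. However, its ultrafilters make $\Hom(E^\kappa,E)$ large. In this section we destroy the ultrafilters by forcing and keep the vanishing. The idea of killing derived limits by adding many generic objects comes from \cite{DSV,BL}. For the standard facts on forcing and elementary embeddings, see \cite{Jech,Cum}.

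\begin{ipg}\label{model}
Let $\mu$ be strongly compact. After cutting the universe at the least inaccessible cardinal above $\mu$, if there is one, we may assume that there is no inaccessible cardinal above $\mu$.

For a set $X$, let $\bP_X$ be the poset of countable partial functions from $X$ to $\{0,1\}$. Then $\bP_{X\sqcup Y}\cong\bP_X\times\bP_Y$. This forcing is $\sigma$-closed, so it adds no countable sequences of old sets and is computed in the same way in all the extensions below. Its antichains have size at most $2^{\aleph_0}<\mu$.

Let $G$ be $\bP_\mu$-generic over $V$, and put $W=V[G]$. In $W$, the cardinal $\mu$ is regular and $2^{\aleph_1}\ge\mu$. So $W$ has no inaccessible cardinals, and in particular no measurable ones. By the chain condition, a subset of $V$ of size less than $\mu$ in $W$ is covered by a set in $V$ of size less than $\mu$, and belongs to $V[G|\gamma]$ for some $\gamma<\mu$.

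Put $R=\bF_2[t]$. Fix a cardinal $\kappa$, and let $A$ be the module $R^\kappa$ as computed in $W$. If $U$ is a countably complete ultrafilter on the Boolean algebra $\mathcal P(\kappa)^W$, let $\lim_U\colon A\to R$ send $a$ to the unique $r$ with $a^{-1}(r)\in U$.
\end{ipg}

The following is a version of the {\L}o\'s--Eda theorem \cite[Chapter III]{EM}.

\begin{lem}\label{lem:eda}
In $W$, and in any extension of $W$ by $\sigma$-closed forcing, the maps $\lim_U$ form a basis of $\Hom_R(A,R)$. In particular, in $W$ the coordinate projections form a basis.
\end{lem}

\begin{proof}
The ring $R$ is a countable principal ideal domain and not a field, so it is slender: every homomorphism $R^\omega\to R$ is a finite linear combination of projections \cite[Chapter III]{EM}.

Let $\phi\colon A\to R$ be a homomorphism. Any sequence $(a_n)$ in $A$ with pairwise disjoint supports lies in $W$, so it defines a homomorphism $R^\omega\to A$ sending $(r_n)$ to $\sum r_na_n$. By slenderness, almost all $\phi(a_n)$ vanish and $\phi(\sum a_n)=\sum\phi(a_n)$.

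Call $X\in\mathcal P(\kappa)^W$ \emph{null} if $\phi$ kills every element supported in $X$. By the previous paragraph, the null sets form a $\sigma$-ideal, and there is no infinite disjoint family of non-null sets. The quotient Boolean algebra is therefore finite. Let $X_1,\dots,X_m$ be disjoint representatives of its atoms, and let $U_1,\dots,U_m$ be the corresponding countably complete ultrafilters. For $a\in A$, the element $a-\sum_i\lim_{U_i}(a)1_{X_i}$ has null support. Hence $\phi=\sum_i\phi(1_{X_i})\lim_{U_i}$.

Linear independence follows by evaluating on characteristic functions. The last assertion holds because $W$ has no measurable cardinals.
\end{proof}

Let $\bP=\bP_\theta$, where $\theta$ is a cardinal to be chosen later. A tuple $(H_0,\dots,H_p)$ is called \emph{generic} if it is $\bP^{p+1}$-generic over $W$. We write $x(H_0,\dots,H_p)$ for the value of a $\bP^{p+1}$-name $x\in W$.

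\begin{lem}\label{lem:subst}
Let $p\ge0$, and let $(x_a)_{a\in B}\in W$ be a family of fewer than $\mu$ names for $\bP^{p+1}$. Suppose it is forced that each $x_a(H_0,\dots,H_p)$ lies in $W[H_1,\dots,H_p]$. Then there is a family $(y_a)_{a\in B}\in W$ of $\bP^p$-names with the following property. For every generic $(H_1,\dots,H_{p+1})$ and every finite $B'\subseteq B$, there is $H_0$ such that $(H_0,\dots,H_{p+1})$ is generic and
\[
y_a(H_1,\dots,\widehat{H_i},\dots,H_{p+1})=x_a(H_0,H_1,\dots,\widehat{H_i},\dots,H_{p+1})
\]
for all $a\in B'$ and $1\le i\le p+1$.
\end{lem}

\begin{proof}
For each $a$, choose a maximal antichain $D_a\subseteq\bP\times\bP^p$ and $\bP^p$-names $y_{a,q}$, for $q\in D_a$, such that $q$ forces $x_a(H_0,\dots,H_p)=y_{a,q}(H_1,\dots,H_p)$. These antichains contain fewer than $\mu$ conditions altogether. So there are $\gamma<\mu$ and a set $T\subseteq\theta$ in $V$ with $|T|<\mu$ such that every $D_a$ belongs to $V[G|\gamma]$ and is contained in $\bP_T\times\bP^p$.

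Copying $|T|$ coordinates of $G$ above $\gamma$, we obtain a filter $g\in W$ that is $\bP_T$-generic over $V[G|\gamma]$. For generic $(H_1,\dots,H_p)$, the filter $g\times H_1\times\dots\times H_p$ is generic over $V[G|\gamma]$. It therefore contains exactly one $q\in D_a$. Let $y_a$ name the value $y_{a,q}(H_1,\dots,H_p)$ for this $q$.

The left-hand sides of the required equalities involve finitely many conditions $q$. Their first coordinates have a common extension in $g$. Any $H_0$ that is generic over $W[H_1,\dots,H_{p+1}]$ and contains this extension has the required property.
\end{proof}

\begin{ipg}\label{roos}
In $W$, let $\Sigma$ be the poset of submodules of $A$ of cardinality less than $\mu$. The derived limits of the system $(\Hom_R(B,R))_{B\in\Sigma}$ are the cohomology groups of the complex
\[
C^n=\prod_{B_0\subseteq\dots\subseteq B_n\text{ in }\Sigma}\Hom_R(B_0,R),\qquad
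(\delta c)(B_0,\dots,B_{n+1})=\sum_{i}(-1)^ic(B_0,\dots,\widehat{B_i},\dots,B_{n+1})|_{B_0}.
\]
We also form this complex in extensions of $W$, keeping $\Sigma$ fixed but allowing new homomorphisms and new families of them. Its $0$-cocycles are always the homomorphisms $A\to R$.
\end{ipg}

\begin{thm}\label{thm:vanish}
In $W$, one has $H^n(C^\bullet)=0$ for all $n\ge1$.
\end{thm}

\begin{proof}
Choose a cardinal $\rho\ge\mu$ with $|\Sigma|\le\rho$ in $W$. Let $j\colon V\to N$ be the ultrapower embedding given by a fine $\mu$-complete ultrafilter on $\mathcal P_\mu(\rho)$. Then $j$ has critical point $\mu$, the class $N$ is closed under countable sequences, and $j[\rho]$ is contained in a set of $N$ whose size in $N$ is less than $j(\mu)$. Let $\theta=(2^{2^\rho})^+$, computed in $V$. Then $|j(X)|<\theta$ whenever $X\in V$ and $|X|<\theta$.

For $p\ge0$, let $C^{p,n}\in W$ be the group of $\bP^{p+1}$-names for $n$-cochains, modulo forced equality. Put $C^{-1,n}=C^n$. Together with $\delta$, the differential
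\[
(\partial c)(H_0,\dots,H_{p+1})=\sum_i(-1)^ic(H_0,\dots,\widehat{H_i},\dots,H_{p+1})
\]
makes these groups into a double complex. Let $Z^p=\ker(\delta\colon C^{p,0}\to C^{p,1})$, the group of names for homomorphisms $A\to R$. We prove three exactness statements.

\smallskip
\emph{Step 1. For $p\ge0$, the complex $C^{p,\bullet}$ is exact in positive degrees.}

It suffices to show that every $n$-cocycle $c$ in $W[H_0,\dots,H_p]$, with $n\ge1$, is a coboundary there. The cochain $c$ is determined by at most $\rho$ elements of $R$. By the chain condition it lies in $W[H_0|\eta,\dots,H_p|\eta]$ for some $\eta<\theta$. This model has the form $V[G']$, where $G'$ is $\bP_X$-generic for a set $X\in V$ with $|X|<\theta$.

We have $j(\bP_X)=\bP_{j(X)}$, and $j$ acts on a condition by applying $j$ to the points of its domain. Transport $G'$ to $j[X]$, and fill in $j(X)\setminus j[X]$ with unused coordinates of $H_0$. This gives a filter $G^*\in W[H_0,\dots,H_p]$ that is $\bP_{j(X)}$-generic over $V$ and contains $j[G']$. So $j$ extends to an elementary embedding $j\colon V[G']\to N[G^*]$, definable in $W[H_0,\dots,H_p]$.

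The poset $\Sigma$ is $\mu$-directed in $W$, and it remains so in $V[G']$ by the chain condition. The set $j[\Sigma]$ is covered by a subset of $j(\Sigma)$ of size less than $j(\mu)$ in $N[G^*]$. Hence some $B^*\in j(\Sigma)$ contains $j(B)$ for all $B\in\Sigma$. Since $j$ fixes $R$ pointwise, the formula
\[
b(B_0,\dots,B_{n-1})=j(c)\big(j(B_0),\dots,j(B_{n-1}),B^*\big)\circ j|_{B_0}
\]
defines an $(n-1)$-cochain. The cocycle identity for $j(c)$ at $(j(B_0),\dots,j(B_n),B^*)$ reads $\delta b=(-1)^nc$.

\smallskip
\emph{Step 2. For each $n$, the complex $0\to C^{-1,n}\to C^{0,n}\to C^{1,n}\to\cdots$ is exact.}

The first map is injective. The complex is a product of complexes of names for homomorphisms $B\to R$ with $B\in\Sigma$, so we may fix $B$. Let $c$ be a $\bP^{p+1}$-name for such a homomorphism, with $p\ge0$ and $\partial c=0$. Thus
\begin{equation}\label{eq:cocycle}
c(H_1,\dots,H_{p+1})=\sum_{i=1}^{p+1}(-1)^{i-1}c(H_0,H_1,\dots,\widehat{H_i},\dots,H_{p+1}).
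\end{equation}
Apply Lemma \ref{lem:subst} to the names $x_a=c(a)$, for $a\in B$, which denote elements of $R$. Let $b$ name the function $a\mapsto y_a$. Each instance of linearity involves finitely many $a$, so $b$ names a homomorphism. Evaluating \eqref{eq:cocycle} at $a$, with $H_0$ supplied by the lemma, gives $c=\partial b$.

\smallskip
\emph{Step 3. The complex $Z^0\to Z^1\to\cdots$ is exact in positive degrees.}

Let $c\in Z^p$ with $p\ge1$ and $\partial c=0$. Expand $c(H_0,\dots,H_p)$ in the basis of Lemma \ref{lem:eda}. Let $x(H_0,\dots,H_p)$ be the sum of those terms whose ultrafilter lies in $W[H_1,\dots,H_p]$. This finite sum belongs to $W[H_1,\dots,H_p]$.

Now expand both sides of \eqref{eq:cocycle}, and keep only the terms whose ultrafilter lies in $W[H_1,\dots,H_{p+1}]$. The left-hand side is unchanged. For $i\ge1$, mutual genericity of $H_0$ and $H_i$ shows that a subset of $W$ lying in both $W[H_1,\dots,H_{p+1}]$ and $W[H_0,\dots,\widehat{H_i},\dots,H_{p+1}]$ lies in $W[H_1,\dots,\widehat{H_i},\dots,H_{p+1}]$. We therefore obtain
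\[
c(H_1,\dots,H_{p+1})=\sum_{i=1}^{p+1}(-1)^{i-1}x(H_0,H_1,\dots,\widehat{H_i},\dots,H_{p+1}).
\]
Lemma \ref{lem:subst}, applied to the single name $x$, gives $y\in Z^{p-1}$ with $c=\partial y$.

\smallskip
By Step 2, the total complex of $(C^{p,n})_{p,n\ge0}$ has the same cohomology as $C^\bullet$. By Step 1, it has the same cohomology as $Z^\bullet$. Step 3 finishes the proof.
\end{proof}

\section{Diagrams with no induced model structure}
\noindent
In this section we work in the model $W$ of \ref{model} and prove Theorem \ref{C}.

\begin{nota}
Let $\cS$ be a skeleton, containing $R$, of the category of $R$-modules of cardinality less than $\mu$. Let $\cB$ be the category of additive functors from $\cS^{\mathrm{op}}$ to abelian groups. It is an $R$-linear Grothendieck category with enough projectives. For an $R$-module $A$, put $\mathsf yA=\Hom_R(-,A)|_{\cS}$, and let $E=\mathsf yR$. Then $E$ is projective and $E(R)=R=\operatorname{End}(E)$.

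Let $\cA=\Ch(\cB)$ be the category of cochain complexes, again a Grothendieck category with enough projectives. Objects of $\cB$ are regarded as complexes in degree $0$.
\end{nota}

\begin{lem}\label{lem:rigid}
For every cardinal $\kappa$, one has $\Hom_{\cB}(E^\kappa,E)=R^{(\kappa)}$ and $\Ext^n_{\cB}(E^\kappa,E)=0$ for $n\ge1$.
\end{lem}

\begin{proof}
Put $A=R^\kappa$. Then $E^\kappa=\mathsf yA$ is the directed colimit of the projective objects $\mathsf yB$ with $B\in\Sigma$. Directed colimits are exact, so the bar complex with terms $\coprod_{B_0\subseteq\dots\subseteq B_n}\mathsf yB_0$ is a projective resolution of $E^\kappa$. Applying $\Hom_{\cB}(-,E)$ gives the complex in \ref{roos}. The claim follows from Lemma \ref{lem:eda} and Theorem \ref{thm:vanish}.
\end{proof}

Recall that the dg-projective complexes form the left orthogonal of the acyclic complexes, and that $\Ext^1_{\cA}(C,X)\cong\Hom_{\Der(\cB)}(C,X[1])$ for dg-projective $C$. Put
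\[
\cC=\{C\text{ dg-projective}\mid\Hom_{\Der(\cB)}(C,E[n])=0\text{ for }n\ge1\},\qquad\cF=\cC^\perp.
\]
Then $(\cC,\cF)$ is the cotorsion pair cogenerated by the acyclic complexes and the complexes $E[n]$ with $n\ge0$. The class $\cF$ contains $E$ and is closed under quasi-isomorphisms.

\begin{prp}\label{prp:wild}
The cotorsion pair $(\cC,\cF)$ is complete and hereditary. For every $F\in\cF$,
\[
\big|\Hom_R\big(H^0(F)(R),R\big)\big|\le\max\{|F^0(R)|,\aleph_0\}.
\]
\end{prp}

\begin{proof}
For $M\in\cA$, write $M^*=\RHom_{\cB}(M,E)\in\Der(R)$. For a complex $P$ of free $R$-modules, write $P^\vee=\Hom_R(P,E)$, a complex of powers of $E$. As $R$ is hereditary, $P$ is dg-projective. Computing with a dg-projective resolution of $M$ gives a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom_{\Der(\cB)}(M,P^\vee)\cong\Hom_{\Der(R)}(P,M^*).
\end{equation}
Suppose that $P$ is concentrated in degrees $\ge1$. Then $P^\vee$ is concentrated in degrees $\le-1$, and Lemma \ref{lem:rigid} shows that $P\to(P^\vee)^*$ is an isomorphism in $\Der(R)$. If $C\in\cC$, then $C^*$ is represented by a complex in degrees $\le0$. So \eqref{eq:adj} gives $\Hom_{\Der(\cB)}(C,P^\vee)=0$, that is, $P^\vee[-1]\in\cF$.

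Given $M$, represent $M^*$ by a complex $\widetilde P$ of free modules, and let $P$ be its subcomplex of terms in degrees $\ge1$. Complete the morphism corresponding to $P\to M^*$ under \eqref{eq:adj} to a triangle
\begin{equation}\label{eq:tri}
P^\vee[-1]\to C\to M\to P^\vee
\end{equation}
with $C$ dg-projective. Then $C^*\cong\widetilde P/P$ has no cohomology in positive degrees, so $C\in\cC$. After adding a projective object of $\cA$ to $C$, we may represent $C\to M$ by an epimorphism. Its kernel is isomorphic to $P^\vee[-1]$ in $\Der(\cB)$, and so lies in $\cF$. Hence the pair is complete. The long exact sequence shows that $\cC$ is closed under kernels of epimorphisms, so the pair is hereditary.

Let $F\in\cF$, and take $M=F[1]$ in \eqref{eq:tri}. Then $C\to M$ vanishes in $\Der(\cB)$, so $F$ is a direct summand of $P^\vee[-1]$ there. Consequently $H^0(F)$ is a quotient of some $E^\kappa$. Evaluating at $R$ gives a surjection $q\colon R^\kappa\to H^0(F)(R)$.

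Let $(e_\xi)_{\xi<\kappa}$ be the unit vectors of $R^\kappa$. For a homomorphism $\phi\colon H^0(F)(R)\to R$, Lemma \ref{lem:eda} shows that $\phi q$ is a finite combination of coordinate projections. So $\phi$ is determined by its restriction to the set $\{q(e_\xi)\mid\xi<\kappa\}$, and this restriction has finite support. The set has at most $|F^0(R)|$ elements and $R$ is countable, which proves the inequality.
\end{proof}

\begin{ipg}\label{diagram}
Define $\Theta\colon\cA\to\cA$ by $\Theta(X)=E\otimes_{\bF_2}X^0(R)$, placed in degree $0$. This functor is exact and preserves coproducts. Its values are coproducts of copies of $E$, so they lie in $\cC$.

Let $\cI$ be a quiver, viewed as its path category. Put $\sD_i=\cA$ for every vertex $i$, and $\sD_\alpha=\Theta^\ell$ for every path $\alpha$ of length $\ell$. Give each $\sD_i$ the hereditary Hovey triple $(\cC,\cA,\cF)$. Then $\sD$ is exact, and the families $\cQ=\tQ$ are compatible. A representation $K$ amounts to complexes $K_i$ and morphisms $K_a\colon\Theta(K_i)\to K_j$ for the arrows $a\colon i\to j$.
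\end{ipg}

\begin{thm}\label{thm:counter}
Suppose that the quiver $\cI$ is not left rooted, and let $\sD$ be as in \ref{diagram}. Then $\Rep$ has no model structure whose trivial fibrations are the componentwise trivial fibrations. In particular, $\mathfrak T$ is not a Hovey triple.
\end{thm}

\begin{proof}
Suppose that there is such a model structure. Its trivial fibrations form the class $\Epi(\Rep_{\cF})$. Let $M$ be the representation with $M_i=E$ for all $i$ and $M_a=0$ for all arrows $a$. A cofibrant replacement gives $K\to M$ in $\Epi(\Rep_{\cF})$ with $K\in{}^\perp(\Rep_{\cF})$. Each $K_i$ is an extension of $E$ by an object of $\cF$, so it lies in $\cF$. The cardinal $\nu_i=|K_i^0(R)|$ is infinite, since $K_i^0(R)$ maps onto $R$.

Fix an arrow $a\colon i\to j$. We claim that every morphism $g\colon\Theta(K_i)\to E$ factors through $K_a$. Put $N_j=E\oplus K_j$ and $N_h=K_h$ for $h\ne j$, and let $\pi_h\colon N_h\to K_h$ be the projections. For an arrow $b\colon h\to l$, define
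\[
N_b=\begin{cases}K_b\circ\Theta(\pi_h)&\text{if }l\ne j,\\ (g_b,K_b)\circ\Theta(\pi_h)&\text{if }l=j,\end{cases}
\]
where $g_a=g$ and $g_b=0$ for $b\ne a$. Then $\pi\colon N\to K$ lies in $\Epi(\Rep_{\cF})$, so it has a section $\sigma$. Write $\sigma_j=(f,\mathrm{id})$. The equality $\sigma_jK_a=N_a\Theta(\sigma_i)=(g,K_a)$ gives $fK_a=g$, as claimed.

The morphisms $g$ correspond to the $\bF_2$-linear maps $K_i^0(R)\to R$, and there are $2^{\nu_i}$ of these. The complexes $\Theta(K_i)$ and $E$ are concentrated in degree $0$, and the former is a coproduct of copies of $\mathsf yR$. So $g=fK_a$ is determined by the homomorphism $H^0(K_j)(R)\to R$ induced by $f$. Proposition \ref{prp:wild} now gives
\[
\nu_i<2^{\nu_i}\le\big|\Hom_R\big(H^0(K_j)(R),R\big)\big|\le\nu_j .
\]
Thus $\nu_i<\nu_j$ for every arrow $i\to j$. A quiver that is not left rooted contains an infinite sequence $\cdots\to\bullet\to\bullet\to\bullet$ of arrows, not necessarily distinct \cite[Proposition 3.6]{EOT}. We obtain an infinite strictly decreasing sequence of cardinals, which is impossible.
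\end{proof}

Left rooted quivers are direct categories, so Theorems \ref{thm:direct} and \ref{thm:counter} have the following consequence.

\begin{cor}
In the model $W$, the statement $(\ast)$ holds for a given quiver $\cI$ if and only if $\cI$ is left rooted. The same is true of its restriction to hereditary Hovey triples.
\end{cor}

\end{document}
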